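\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\def\V{\Vert}
\def\Lp{L^{p(\cdot)}(\Omega)}

\keywords{Variable Lebesgue spaces, fixed point property, nonexpansive mappings, weak normal structure.}

\begin{document}

\title[A midpoint inequality and fixed points]{A midpoint inequality and fixed point properties in variable Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dom\'{\i}nguez Benavides and Jap\'on proved that, for a variable Lebesgue space $\Lp$ over a $\sigma$-finite measure, weak normal structure, the weak fixed point property and the absence of an isometric copy of $L^1[0,1]$ are equivalent, and they identified the exponents for which these properties hold. We give a short proof of this theorem in full generality. A scalar estimate and the Cauchy--Schwarz inequality replace the diametral sequences and the almost everywhere extraction arguments of the original proof, and exhibit a nondiametral point explicitly. We also give direct proofs of their theorems on subspaces with the fixed point property and on asymptotically isometric copies of $\ell_1$.
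\end{abstract}

\maketitle

\section{Introduction}

In a variable Lebesgue space $\Lp$ the power to which a function is raised depends on the point. These spaces go back to Orlicz and Nakano, and a modern account is given in \cite{CF}. When the exponent stays away from $1$ and $+\infty$ they are uniformly convex. When it approaches $1$ without taking that value they are not even reflexive, although they keep some of the convexity that $L^1$ lacks. This makes them an interesting class for Metric Fixed Point Theory.

\medskip

A mapping $T$ is nonexpansive if it does not increase distances. A Banach space has the fixed point property (FPP) when all nonexpansive self-mappings of its nonempty closed convex bounded sets have fixed points. Asking this only for weakly compact convex sets defines the weak fixed point property ($w$-FPP). Kirk \cite{Ki} derived the $w$-FPP from weak normal structure, and Alspach \cite{Al} showed that $L^1[0,1]$ fails it. The main theorem of Dom\'{\i}nguez Benavides and Jap\'on \cite[Theorem 3.3]{DJ} says that, among variable Lebesgue spaces, these two results settle every case: either $\Lp$ has weak normal structure or it contains $L^1[0,1]$ isometrically, and the exponent tells which. Our purpose is to give a simpler proof of that theorem.

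\medskip

The argument in \cite{DJ} starts from a weakly null diametral sequence. It shows that a sequence bounded in $L^1$ has a finite accumulation point almost everywhere, passes to an almost everywhere convergent sequence of convexity defects, and extracts a further subsequence at each point in order to use strict convexity. We replace these steps by one inequality for the modular $\rho$. If $\rho(y+w)\le 1$ and $\rho(y-w)\le 1$, then
$$
\rho(y)\le 1-\frac14\left(\int_{\{1<p<\infty\}}\sqrt{\frac{p-1}{p+1}}\;|w|^{p}\,d\mu\right)^2 .
$$
It holds for every exponent and every measure. From \cite{DJ} we keep the separation of the set $\{1<p<\infty\}$ from its complement, the use of midpoints on the former, and the use of the Schur property on the latter.

There are other precedents. Obtaining normal structure from midpoints is the classical method for spaces which are uniformly convex in every direction \cite{DJS,Z}. Kami\'nska \cite{Kam} proved that this last property is equivalent to strict convexity for Musielak--Orlicz spaces over atomless measures, and Katirtzoglou \cite{Kat} gave criteria for normal structure in Musielak--Orlicz spaces. Combining Taylor's formula with H\"older's inequality is also a familiar way to prove that $L^q$ is uniformly convex for $1<q<2$. What helps here is that the two exponents in H\"older's inequality can be taken equal to $2$ whatever the value of $p$, so that the dependence on $p$ is confined to a positive weight.

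\medskip

The article is arranged as follows.

\medskip

The second section fixes the notation and contains an embedding lemma. The third section proves the inequality and the characterization of the $w$-FPP. These two sections form the whole proof of the main theorem. Apart from measure theory and basic functional analysis, it uses only the theorems of Kirk, Alspach and Schur.

\medskip

The last two sections are not needed for that proof, and treat the other principal results of \cite{DJ}. In the fourth we obtain the extension of Maurey's theorem and the existence of nonreflexive subspaces with the FPP, without the theory of near-infinity concentrated norms \cite{nic}. In the fifth we rule out asymptotically isometric copies of $\ell_1$, without the subsequence splitting property. Dom\'{\i}nguez Benavides, Jap\'on and Lin \cite{DJL} have recently gone further in this direction, showing that $\Lp$ has the FPP exactly when it contains no isometric copy of $\ell_1$. We neither use nor reprove that result.

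\section{Preliminaries and isometric embeddings in Variable Lebesgue Spaces}

Let $(\Omega,\Sigma,\mu)$ be a $\sigma$-finite measure space and let $p:\Omega\to[1,+\infty]$ be measurable. Scalars are real and embeddings are linear. We write
$$
\Omega_f=\{p<+\infty\},\qquad \Omega^*=\{1<p<+\infty\},\qquad F=p^{-1}(\{1,+\infty\}),
$$
and $p_-(E)$, $p_+(E)$ for the essential infimum and supremum of $p$ on a set $E$. The modular and the Luxemburg norm are
$$
\rho(f)=\int_{\Omega_f}|f|^{p}\,d\mu+\esssup_{p^{-1}(\{+\infty\})}|f|,\qquad
\V f\V=\inf\{r>0:\rho(f/r)\le 1\},
$$
and $\Lp$ is the Banach space of measurable functions with finite norm. The modular is convex, and $\rho(f)=\rho(f\chi_{\Omega^*})+\rho(f\chi_F)$.

Let $f\in\Lp$ and $1\le P<\infty$, and suppose that $p\le P$ a.e. on $\Omega_f\cap\{f\ne0\}$. Then $\lambda\rho(f)\le\rho(\lambda f)\le\lambda^P\rho(f)$ for $\lambda\ge1$, and the same holds for the multiples of $f$. So $\lambda\mapsto\rho(\lambda f)$ is finite and continuous, $\rho(f/\V f\V)=1$ if $f\neq0$, and
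\begin{equation}\label{norm}
\rho(f)\ \text{ lies between }\ \V f\V\ \text{ and }\ \V f\V^P .
\end{equation}

Recall that every measurable set is the union of an atomless set and at most countably many atoms. Unless it is a finite union of atoms up to a null set, it contains infinitely many disjoint sets of finite positive measure.

The next lemma is known (see \cite[Theorem 2.3]{DJ} and the references there). We include a short version of the usual construction.

\begin{lem}\label{embed}
Suppose that $p_+(\Omega_f)=+\infty$, or that $p^{-1}(\{+\infty\})$ contains infinitely many disjoint sets of positive measure. Then every separable Banach space embeds isometrically into $\Lp$.
\end{lem}

\begin{proof}
In the first case choose disjoint sets $A_k\subset\Omega_f$, $k\ge1$, with $0<\mu(A_k)<\infty$ and $p\ge k^2$ on $A_k$. Put $f_k=(2^k\mu(A_k))^{-1/p}\chi_{A_k}$. For a bounded scalar sequence $(a_k)$, the pointwise sum $\sum_k a_kf_k$ has modular
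$$
\sum_{k=1}^\infty\frac{2^{-k}}{\mu(A_k)}\int_{A_k}|a_k|^{p}\,d\mu .
$$
This is at most $1$ if $\sup_k|a_k|\le1$. It is infinite if $\limsup_k|a_k|>1$, since $2^{-k}\lambda^{k^2}\to\infty$ for $\lambda>1$. By homogeneity,
$$
\limsup_k|a_k|\le\Big\V\sum_k a_kf_k\Big\V\le\sup_k|a_k| .
$$
In the second case the characteristic functions $f_k$ of the given sets satisfy the same inequalities.

Given a separable space $X\ne\{0\}$, take norming functionals for a countable dense subset of its unit sphere, and list them as $(\varphi_k)$ with each one repeated infinitely often. Then $\limsup_k|\varphi_k(x)|=\sup_k|\varphi_k(x)|=\V x\V$, so $x\mapsto\sum_k\varphi_k(x)f_k$ is an isometry.
\end{proof}

\section{The midpoint inequality and the Weak Fixed Point Property}

We begin with the scalar estimate and its integrated form.

\begin{lem}\label{scalar}
Let $1<q<\infty$, $s,h\in\mathbb R$ and $S=|s+h|^q+|s-h|^q$. Then
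$$
\frac{q-1}{q+1}\,|h|^{2q}\le S\,(S-2|s|^q).
$$
\end{lem}

\begin{proof}
We may take $s\ge0$ and $h>0$. Convexity gives $|s-h|^q\ge s^q-qs^{q-1}h$, so by Taylor's formula
$$
S-2s^q\ge(s+h)^q-s^q-qs^{q-1}h=q(q-1)\int_0^h(h-r)(s+r)^{q-2}\,dr .
$$
For $0<r<h$ we have $S\ge(s+h)^q\ge h^{q-1}(s+r)$, and hence $S\,(s+r)^{q-2}\ge h^{q-1}r^{q-1}$. Therefore
\[
S\,(S-2s^q)\ge q(q-1)h^{q-1}\int_0^h(h-r)r^{q-1}\,dr=\frac{q-1}{q+1}\,h^{2q}.\qedhere
\]
\end{proof}

\begin{lem}\label{mid}
If $\rho(y+w)\le1$ and $\rho(y-w)\le1$, then $\rho(y)\le1-\delta(w)$, where
$$
\delta(w)=\frac14\left(\int_{\Omega^*}\sqrt{\frac{p-1}{p+1}}\;|w|^p\,d\mu\right)^2 .
$$
\end{lem}

\begin{proof}
On $\Omega^*$ put $S=|y+w|^p+|y-w|^p$. The part of the modular carried by $F$ is convex, so
$$
\int_{\Omega^*}(S-2|y|^p)\,d\mu\le\rho(y+w)+\rho(y-w)-2\rho(y)\le2-2\rho(y).
$$
Also $\int_{\Omega^*}S\,d\mu\le2$. Take square roots in Lemma \ref{scalar}, integrate, and apply the Cauchy--Schwarz inequality:
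\[
4\delta(w)\le\int_{\Omega^*}S\,d\mu\;\int_{\Omega^*}(S-2|y|^p)\,d\mu\le4(1-\rho(y)).\qedhere
\]
\end{proof}

A point $m$ of a bounded set $C$ is nondiametral if $\sup_{x\in C}\V x-m\V<{\rm diam}\,(C)$. A Banach space has weak normal structure if each of its weakly compact convex sets with more than one point contains a nondiametral point. We use three classical theorems:

\begin{itemize}
\item Weak normal structure implies the $w$-FPP (Kirk \cite{Ki}).
\item $L^1[0,1]$ fails the $w$-FPP (Alspach \cite{Al}).
\item Weakly compact subsets of $\ell_1$ are norm compact (Schur; see \cite[Section 2.3]{AK}).
\end{itemize}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 3.3]{DJ}}]\label{main}
For any $\sigma$-finite measure space $(\Omega,\Sigma,\mu)$ and any measurable $p:\Omega\to[1,+\infty]$, these four statements are equivalent:
\begin{itemize}
\item[1)] $\Lp$ has weak normal structure.
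\item[2)] $\Lp$ has the $w$-FPP.
\item[3)] No subspace of $\Lp$ is isometric to $L^1[0,1]$.
\item[4)] $p_+(\Omega_f)<+\infty$, there are only finitely many atoms in $p^{-1}(\{+\infty\})$, and $F$ has no atomless subset of positive measure.
\end{itemize}
\end{theorem}

\begin{proof}
Kirk's theorem gives $1)\Rightarrow2)$, and Alspach's gives $2)\Rightarrow3)$.

\medskip

$3)\Rightarrow4)$. By Lemma \ref{embed}, $p_+(\Omega_f)<+\infty$ and $p^{-1}(\{+\infty\})$ is a finite union of atoms up to a null set. It remains to exclude an atomless set $A\subset p^{-1}(\{1\})$ with $0<\mu(A)<\infty$. On such a set there is a measurable map $\phi:A\to[0,1]$ carrying $\mu/\mu(A)$ to Lebesgue measure, and $g\mapsto\mu(A)^{-1}(g\circ\phi)\chi_A$ would embed $L^1[0,1]$ isometrically.

\medskip

$4)\Rightarrow1)$. Fix $1\le P<\infty$ with $p\le P$ a.e. on $\Omega_f$. Let $C$ be convex and weakly compact, scaled so that ${\rm diam}\,(C)=1$.

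\medskip

Case 1: Some $u,v\in C$ differ on a subset of $\Omega^*$ of positive measure. Put $m=(u+v)/2$ and $w=(u-v)/2$, so that $\delta(w)>0$. For $x\in C$, the vectors $(x-m)\pm w$ are $x-v$ and $x-u$, and they lie in the unit ball. By (\ref{norm}) and Lemma \ref{mid},
$$
\V x-m\V^P\le\rho(x-m)\le1-\delta(w)\qquad\text{for all }x\in C .
$$
Thus $m$ is nondiametral.

\medskip

Case 2: All elements of $C$ agree a.e. on $\Omega^*$. Then a translate of $C$ lies in the closed subspace $Y$ of functions vanishing on $\Omega^*$. By 4), on $Y$ we have
$$
\V f\V=\rho(f)=\sum_i\mu(A_i)|f(A_i)|+\max_j|f(B_j)|,
$$
where the $A_i$ are the atoms of $p^{-1}(\{1\})$ and the $B_j$ are the finitely many atoms of $p^{-1}(\{+\infty\})$. So $Y$ is finite dimensional or isomorphic to $\ell_1$, and $C$ is norm compact by Schur's theorem. Let $x_1,\dots,x_n\in C$ be a $\frac12$-net of $C$ and let $m$ be their average. Every $x\in C$ satisfies
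$$
\V x-m\V\le\frac1n\sum_{i=1}^n\V x-x_i\V\le1-\frac1{2n},
$$
so again $m$ is nondiametral.
\end{proof}

Notice that Case 1 uses neither weak compactness nor any hypothesis on $F$. It applies to every bounded convex set as soon as $p_+(\Omega_f)<+\infty$, and it comes with an explicit bound.

\section{Fixed Point Property for reflexive and nonreflexive subspaces}

Maurey \cite{Ma} proved that every reflexive subspace of an $L^1$-space has the FPP. Its extension to variable exponents follows from the last remark. (A recent preprint \cite{OAI} announces the FPP for all reflexive spaces; it is not used here.)

\begin{cor}[{\cite[Theorem 4.2]{DJ}}]
If $p_+(\Omega)<+\infty$, then all reflexive subspaces $X$ of $\Lp$ have the FPP.
\end{cor}

\begin{proof}
Let $T$ be a nonexpansive self-mapping of a nonempty closed convex bounded subset of $X$. As in Kirk's argument (see \cite{GK}), there is a minimal nonempty closed convex $T$-invariant set $K$, and it has no nondiametral point. By Case 1, all elements of $K$ agree on $\Omega^*$. So a translate of $K$ lies in the reflexive space $X\cap L^1(p^{-1}(\{1\}))$, and Maurey's theorem gives a fixed point.
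\end{proof}

For the remaining results we need one more observation. If $z$ vanishes outside $\Omega^*$ and $\rho(z)<\infty$, dominated convergence gives
\begin{equation}\label{small}
\frac{\rho(\lambda z)}{\lambda}=\int_{\Omega^*}\lambda^{p-1}|z|^p\,d\mu\longrightarrow0\qquad\text{as }\lambda\to0^+ .
\end{equation}

The next proof follows the strategy of Lin \cite{Lin}, developed in \cite{nic}: an almost optimal approximate fixed point sequence is moved slightly towards a prescribed point. Working with the modular keeps the estimates short.

\begin{theorem}\label{fpp}
Let $(f_k)$ be a normalized disjointly supported sequence in $\Lp$. Suppose that $1<p\le\gamma_k<\infty$ on the support of $f_k$, where $\gamma_k\to1$. Then the closed linear span $X$ of $(f_k)$ has the FPP.
\end{theorem}

\begin{proof}
By (\ref{norm}), $X$ consists of the sums $\sum_k a_kf_k$ with finite modular. By Fatou's lemma, every bounded sequence in $X$ has a subsequence $(x_n)$ which converges coordinatewise to some $x\in X$ and for which $a=\lim_n\V x_n-x\V$ exists. We call $x$ its centre and $a$ its radius. For such a sequence,
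\begin{equation}\label{split}
\lim_n\rho\Big(\frac{x_n-z}{r}\Big)=\frac ar+\rho\Big(\frac{x-z}{r}\Big)\qquad(z\in X,\ r>0).
\end{equation}
To see this, assume that $x=0$ and $r=1$, and let $k_n\to\infty$ slowly. Deleting the first $k_n$ coordinates of $x_n$ and the later coordinates of $z$ changes these vectors by $o(1)$ in norm. The resulting vectors are disjoint, and their modulars tend to $a$ and $\rho(z)$; for the first we use (\ref{norm}) with $P=\sup_{k>k_n}\gamma_k$. This proves (\ref{split}), because $\rho$, being convex and bounded on bounded subsets of $X$, is Lipschitz on them.

\medskip

Let $T$ be a nonexpansive self-mapping of a nonempty closed convex bounded subset of $X$. Call a subset $D$ of its domain admissible if it is nonempty, closed, convex and $T$-invariant. By an a.f.p.s. we mean a sequence $(x_n)$ with $\V x_n-Tx_n\V\to0$ which has a centre and a radius. Every admissible $D$ contains one, by the Banach contraction principle applied to $(1-\epsilon)T+\epsilon u$ with $u\in D$. Let $c(D)$ be the infimum of their radii.

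Given an a.f.p.s. $(x_n)$ in $D$ with centre $x$ and radius $a$, put
$$
D_r=\{z\in D:\limsup_n\V x_n-z\V\le r\}=\Big\{z\in D:\frac ar+\rho\Big(\frac{z-x}r\Big)\le1\Big\},
$$
where the equality comes from (\ref{norm}) and (\ref{split}). This set is admissible when it is nonempty, and it contains $x_n$ for large $n$ when $r>2a$. By (\ref{split}), an a.f.p.s. in $D_r$ with centre $y$ and radius $b$ satisfies
\begin{equation}\label{upper}
\frac{a+b}r+\rho\Big(\frac{y-x}r\Big)\le1 .
\end{equation}
In particular $D_r$ is empty for $r<2c(D)$. So, if $c(D)>0$,
\begin{equation}\label{lower}
\frac a{2c(D)}+\rho\Big(\frac{z-x}{2c(D)}\Big)\ge1\qquad\text{for all }z\in D .
\end{equation}

We claim that $c(D)=0$ for every admissible $D$. Otherwise, rescale so that $c(D)=1$, and choose $(x_n)$ with $a<5/4$. Put $E=D_{5/2}$ and $c=c(E)\ge1$, and fix $u\in E$. For $0<\lambda<2/5$, take an a.f.p.s. $(y_n)$ in $E$ with centre $y$ and radius $b\le c(1+\lambda^2)$. Since $a+b\ge2$, (\ref{upper}) gives $\rho(\frac25(y-x))\le\frac15$, and so $\rho(\lambda(y-x))\le\lambda/2$ by convexity. Apply (\ref{lower}) to $E$, $(y_n)$ and $z=(1-\lambda)y_j+\lambda u$, and let $j\to\infty$ using (\ref{split}):
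\begin{align*}
1&\le\frac{(2-\lambda)b}{2c}+\rho\Big(\frac{\lambda(u-y)}{2c}\Big)\\
&\le\Big(1-\frac\lambda2\Big)(1+\lambda^2)+\frac12\rho(\lambda(u-x))+\frac12\rho(\lambda(x-y))\\
&\le1-\frac\lambda4+\lambda^2+\frac12\rho(\lambda(u-x)).
\end{align*}
As $u$ and $x$ do not depend on $\lambda$, this contradicts (\ref{small}) for small $\lambda$.

Hence every admissible set contains admissible sets $D_r$ with $r$ arbitrarily small, and ${\rm diam}\,(D_r)\le2r$. A decreasing sequence of admissible sets with diameters tending to $0$ has a single common point, which is fixed by $T$.
\end{proof}

\begin{cor}[{\cite[Theorem 4.6 and Corollary 4.7]{DJ}}]
The Nakano space $\ell^{p_n}$ has the FPP whenever $1<p_n<\infty$ and $p_n\to1$. If $p_-(\Omega\setminus p^{-1}(\{1\}))=1$, then $\Lp$ has a subspace with the FPP which is isomorphic to $\ell_1$, and so is hereditarily $\ell_1$ and nonreflexive.
\end{cor}

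\begin{proof}
For the first assertion apply Theorem \ref{fpp} to the unit vectors. For the second, the hypothesis allows us to choose $(f_k)$ as in that theorem with $\gamma_k=1+1/k$. If $\sum_k|a_k|=1$, the terms with $|a_k|\ge4^{-k}$ add up to at least $2/3$ and satisfy $|a_k|^{1/k}\ge1/4$. Thus, by (\ref{norm}),
\[
1\ge\Big\V\sum_ka_kf_k\Big\V\ge\rho\Big(\sum_ka_kf_k\Big)\ge\sum_k|a_k|^{1+1/k}\ge\frac16 .\qedhere
\]
\end{proof}

\section{Asymptotically isometric copies of $\ell_1$ in Variable Lebesgue Spaces}

A sequence $(z_n)$ spans an asymptotically isometric copy of $\ell_1$ if, for some null sequence $(\epsilon_n)\subset(0,1)$ and all $(t_n)\in\ell_1$,
$$
\sum_n(1-\epsilon_n)|t_n|\le\Big\V\sum_nt_nz_n\Big\V\le\sum_n|t_n| .
$$
Dowling and Lennard \cite{DL} showed that such a copy prevents the FPP. In Section 3 we bounded $\rho(y+w)+\rho(y-w)-2\rho(y)$ from below. To exclude these copies it is enough to bound it from above.

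\begin{theorem}[{\cite[Theorem 5.4]{DJ}}]
The space $\Lp$ contains an asymptotically isometric copy of $\ell_1$ if and only if it contains an isometric one.
\end{theorem}

\begin{proof}
Only one direction needs proof. Suppose that there is no isometric copy of $\ell_1$ and that $(z_n)$ is as above. By Lemma \ref{embed}, $p\le P$ a.e. on $\Omega_f$ for some $1\le P<\infty$. Moreover $F$ is a finite union of atoms up to a null set: use Lemma \ref{embed} where $p=+\infty$, and disjointly supported functions where $p=1$. So some nontrivial combination $z=\sum_{j\le m}t_jz_j$ vanishes on $F$. Put $c=\sum_{j\le m}(1-\epsilon_j)|t_j|>0$ and fix $0<\tau<1$. For large $n$ we have $\V z_n\pm\tau z\V\ge1-\epsilon_n+c\tau>1$, and (\ref{norm}) yields
$$
\Delta_n:=\rho(z_n+\tau z)+\rho(z_n-\tau z)-2\rho(z_n)\ge2c\tau-2\epsilon_n .
$$
On the other hand, for $1<q\le P$ and $s,h\in\mathbb R$,
$$
|s+\tau h|^q+|s-\tau h|^q-2|s|^q\le2|\tau h|^q+P^2\tau^2(|s|+|h|)^q .
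$$
Indeed, for $q\le2$ the first term on the right suffices, since
$$
|s+\tau h|^q+|s-\tau h|^q\le2(s^2+\tau^2h^2)^{q/2}\le2|s|^q+2|\tau h|^q,
$$
and for $q>2$ the second suffices by Taylor's formula. Integrating over $\Omega^*$ gives $\Delta_n\le2\rho(\tau z)+P^2\tau^2(1+\V z\V)^P$. Letting $n\to\infty$, we obtain
$$
2c\le\frac{2\rho(\tau z)}{\tau}+P^2\tau(1+\V z\V)^P ,
$$
which contradicts (\ref{small}) as $\tau\to0^+$.
\end{proof}

\end{document}
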